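\documentclass{amsart}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\def\il{\int\limits_}
\def\ovr{\overline}
\def\bd{\partial}
\def\sm{\setminus}
\def\sbs{\subset}
\def\aC{\mathbb C}
\def\E{{\mathcal E}}

\begin{document}
\title[Projective limits of Hardy spaces]{Series of Green functions and projective limits of Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Poletsky's theorem that the Poletsky--Stessin Hardy spaces $H^p_u(D)$ have $H^\infty(D)$ as their intersection and, with a suitable topology, as their projective limit. The theorem was established for strongly pseudoconvex domains. Our proof works on every bounded hyperconvex domain.
\par An exhaustion function that excludes a given unbounded function is written down as a series of truncated Green functions. Its Monge--Amp\`ere mass is estimated by the comparison principle.
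\end{abstract}
\keywords{Hardy spaces, pluripotential theory}
\subjclass[2020]{Primary: 32A35; secondary: 32A70, 32U10}
\maketitle

\section{Introduction}
\par E. Poletsky and M. Stessin \cite{PS} attached a Hardy space $H^p_u(D)$ to each continuous negative plurisubharmonic exhaustion function $u$ of a hyperconvex domain $D$. When $u$ runs over the exhaustions of Monge--Amp\`ere mass 1, these spaces form a projective system. Poletsky proved in \cite[Theorem 5.2]{P} that if $D$ is strongly pseudoconvex with $C^2$ boundary, then the limit of this system is $H^\infty(D)$ with the topology given by all the Hardy norms. K. R. Shrestha \cite{Sh} adapted the argument to the polydisk.
\par The main task is to find, for an unbounded holomorphic function $f$, an exhaustion $u$ of finite mass with $f\notin H^p_u(D)$. In \cite{P} the function $u$ is the envelope of small multiples of truncated Green functions, whose poles are chosen inductively so that $|f|$ is large on whole Green balls lying far from each other. This requires admissible boundary limits, the geometry of Carath\'eodory balls, the behavior of Green functions as the pole tends to the boundary, and a mass estimate obtained through approximation by multipole Green functions.
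\par We keep Poletsky's truncated Green functions but need none of these four tools. First, $|f|$ has to be large only on average, and for this it is enough that it be large at the pole. Second, we take the sum instead of the envelope. The Monge--Amp\`ere measure of a sum dominates that of each term, so the poles can be placed anywhere. It remains to see that the sum has finite mass, and this follows from a covering argument in Section \ref{S:mass}. The boundary of $D$ plays no role, and in Section \ref{S:lim} we obtain the theorem for all bounded hyperconvex domains.
\par The ingredients have earlier sources. The estimate of the value at the pole by an average comes from J.-P. Demailly \cite{D} and \cite[Section 3]{PS}. It is used in \cite[Theorem 4.4]{P} to find the intersection of the balls of a fixed radius in the spaces $H^p_u(D)$. Series of truncated exhaustions appear in \cite[Section 3]{PSh} on the unit disk, where the mass is additive. Our covering argument is a countable version of the one by which U. Cegrell \cite{C} shows that finiteness of the mass is preserved under addition. The mass of our series could also be bounded by the triangle inequality for the norm of Cegrell and J. Wiklund \cite{CW}.
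\par No result of \cite{P} is used below. To find the intersection we rely on three classical facts: the comparison principle, the Lelong--Jensen formula and the existence of the Green function.

\section{The Monge--Amp\`ere mass of exhaustion functions}\label{S:mass}
\par For a bounded domain $D\sbs\aC^n$ let $\E(D)$ be the class of continuous functions $u:\ovr D\to[-\infty,0]$ that vanish on $\bd D$ and are negative and plurisubharmonic in $D$. Throughout the paper $D$ is bounded and {\it hyperconvex}, i.e., $\E(D)\ne\emptyset$. A strongly pseudoconvex domain with $C^2$ boundary is hyperconvex, since it has a plurisubharmonic defining function.
\par A function $u\in\E(D)$ is bounded outside a compact subset of $D$, so the measure $(dd^cu)^n$ is defined (see \cite{D}). We put
\[MA(u)=\il D(dd^cu)^n\quad\text{and}\quad\E_1(D)=\{u\in\E(D):\,MA(u)=1\}.\]
Truncation does not change the mass:
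\begin{equation}\label{e:tr}
MA(\max\{u,-1\})=MA(u).
\end{equation}
Indeed, if $\chi\in C_0^\infty(D)$ equals 1 near $\{u\le-1\}$, then the integral
$\int\chi(dd^cu)^n=\int u\,dd^c\chi\wedge(dd^cu)^{n-1}$ is the same for $u$ and for $\max\{u,-1\}$, and we let $\chi$ increase to 1.
\par We recall the comparison principle of E. Bedford and B. A. Taylor \cite[Theorem 4.1]{BT} in the case that we need.
\begin{Theorem}\label{T:cp}
If $u,v\in\E(D)$ are bounded, then
\[\il{\{v<u\}}(dd^cu)^n\le\il{\{v<u\}}(dd^cv)^n.\]
\end{Theorem}
\begin{Lemma}\label{L:mass}
Let $u\in\E(D)$ and let $\{v_j\}\sbs\E(D)$ be a finite or countable family such that $u\ge\inf_jv_j$. Then $MA(u)\le\sum_jMA(v_j)$.
\end{Lemma}
\begin{proof}
Replacing each function by its maximum with $-1$ preserves the hypothesis and, by (\ref{e:tr}), the masses. So we may assume that all the functions are bounded. Let $t>1$. Since $\inf_jv_j\le u<u/t$ on $D$, the sets $\{tv_j<u\}$ cover $D$. By Theorem \ref{T:cp}
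\[MA(u)\le\sum_j\il{\{tv_j<u\}}(dd^cu)^n\le t^n\sum_jMA(v_j).\]
It remains to let $t\to1$.
\end{proof}
\par In particular, the inequality for envelopes in \cite[Theorem 3.3]{P} holds on any bounded hyperconvex domain whenever the envelope belongs to $\E(D)$.

\section{Hardy norms and Green functions}\label{S:norms}
\par For $u\in\E(D)$ and $r<0$ Demailly's measure
\[\mu_{u,r}=(dd^c\max\{u,r\})^n-\chi_{\{u\ge r\}}(dd^cu)^n\]
is a nonnegative measure on the level set $\{u=r\}$. It satisfies the Lelong--Jensen formula \cite[Theorem 1.7]{D}.
\begin{Theorem}\label{T:lj}
If $\phi\ge0$ is a continuous plurisubharmonic function on $D$, then
\[\il D\phi\,d\mu_{u,r}=\il{\{u<r\}}\phi\,(dd^cu)^n+\il{\{u<r\}}(r-u)\,dd^c\phi\wedge(dd^cu)^{n-1}.\]
\end{Theorem}
\par Both terms on the right are nonnegative and increase with $r$. So for $1\le p<\infty$ and a holomorphic function $f$ on $D$ the limit
\[\|f\|^p_{u,p}=\lim_{r\to0^-}\il D|f|^p\,d\mu_{u,r}\]
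exists in $[0,\infty]$. The space $H^p_u(D)$ consists of those $f$ for which it is finite. Theorem \ref{T:lj} with $\phi=|f|^p$ and with $\phi=1$ gives, respectively, the two inequalities
\begin{equation}\label{e:two}
\il D|f|^p(dd^cu)^n\le\|f\|_{u,p}^p\le MA(u)\sup_D|f|^p.
\end{equation}
\par By \cite[Theorem 4.3]{D}, for each $w\in D$ there is a function $g_w\in\E(D)$ with $g_w(w)=-\infty$ and $(dd^cg_w)^n=\delta_w$. It is the pluricomplex Green function with pole at $w$, divided by $2\pi$. Let
\[v_w=\max\{g_w,-1\}.\]
Then $-1\le v_w\le0$, and $v_w\in\E_1(D)$ by (\ref{e:tr}). Since $\delta_w$ has no mass on $\{g_w\ge-1\}$, we have $(dd^cv_w)^n=\mu_{g_w,-1}$. Hence by Theorem \ref{T:lj} every holomorphic function $f$ on $D$ satisfies
\begin{equation}\label{e:mean}
|f(w)|^p\le\il D|f|^p(dd^cv_w)^n.
\end{equation}
\par The next theorem shows that a single exhaustion controls the values of $f$ along a whole sequence of points.
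\begin{Theorem}\label{T:seq}
For any sequence $\{w_j\}_{j\ge1}\sbs D$ there is $u\in\E_1(D)$ such that
\[|f(w_j)|^p\le4^{jn}\|f\|^p_{u,p}\]
for all $j\ge1$, all $1\le p<\infty$ and all holomorphic functions $f$ on $D$.
\end{Theorem}
\begin{proof}
The series
\[v=\sum_{j=1}^\infty4^{-j}v_{w_j}\]
converges uniformly on $\ovr D$, so $v\in\E(D)$. The function $v$ is the average of the functions $2^{-j}v_{w_j}$ with the weights $2^{-j}$. Therefore $v\ge\inf_j2^{-j}v_{w_j}$, and by Lemma \ref{L:mass}
\[MA(v)\le\sum_{j=1}^\infty2^{-jn}\le1.\]
\par For each $j$ the function $v$ is the sum of $4^{-j}v_{w_j}$ and another bounded plurisubharmonic function. Since mixed Monge--Amp\`ere measures are nonnegative, the binomial expansion gives
\[(dd^cv)^n\ge4^{-jn}(dd^cv_{w_j})^n.\]
In particular, $MA(v)>0$. Thus $u=MA(v)^{-1/n}v$ belongs to $\E_1(D)$ and $(dd^cu)^n\ge(dd^cv)^n$. By (\ref{e:mean}) and (\ref{e:two})
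\[|f(w_j)|^p\le\il D|f|^p(dd^cv_{w_j})^n\le4^{jn}\il D|f|^p(dd^cu)^n\le4^{jn}\|f\|^p_{u,p}.\qedhere\]
\end{proof}

\section{The projective limit}\label{S:lim}
\par We first recall the setting of \cite{P}. Fix an integer $k\ge1$. For $u=(u_1,\dots,u_k)\in\E_1^k(D)$ the space $H^p_u(D)$ is the product of the spaces $H^p_{u_m}(D)$, normed by $\|f\|_{u,p}=\sum_{m=1}^k\|f_m\|_{u_m,p}$. We write $u\succeq v$ if for some $c>0$ the inequalities $cu_m\le v_m$, $1\le m\le k$, hold outside a compact subset of $D$. In this case $\|f\|_{v,p}\le c^{n/p}\|f\|_{u,p}$ by \cite[Corollary 3.2]{PS}. The resulting continuous inclusions $H^p_u(D)\sbs H^p_v(D)$ are the maps of the projective system.
\par The index set is directed. Indeed, if $u,v\in\E_1(D)$, then $u\ge u+v\ge\min\{2u,2v\}$, and two applications of Lemma \ref{L:mass} give $1\le MA(u+v)\le2^{n+1}$. So a positive multiple $s$ of $u+v$ lies in $\E_1(D)$, and $s\succeq u$, $s\succeq v$. For $k>1$ we do this in each coordinate.
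\par The projective limit $X^p$ consists of the families $(f_u)\in\prod_{u\in\E_1^k(D)}H^p_u(D)$ such that $f_u=f_v$ whenever $u\succeq v$. Its topology is inherited from the product. The space $Y^p$ is $(H^\infty(D))^k$ with the topology defined by the norms $\|\cdot\|_{u,p}$, $u\in\E_1^k(D)$, which are finite on it by (\ref{e:two}). Any two of these norms are dominated by a multiple of a third. Hence their open balls form a basis of this topology, which is how it is described in \cite{P}.
\begin{Theorem}\label{T:main}
Let $D\sbs\aC^n$ be a bounded hyperconvex domain, for example, a strongly pseudoconvex domain with $C^2$ boundary. Let $1\le p<\infty$ and $k\ge1$. Then
\[\bigcap_{u\in\E_1^k(D)}H^p_u(D)=(H^\infty(D))^k,\]
and $X^p$ and $Y^p$ are isomorphic as topological vector spaces.
\end{Theorem}
\begin{proof}
The intersection can be computed in each coordinate separately, so for the first statement we take $k=1$. By (\ref{e:two}) a bounded holomorphic function lies in $H^p_u(D)$ for all $u\in\E_1(D)$. If $f$ is holomorphic and unbounded, we choose points $w_j\in D$ with $|f(w_j)|^p\ge j4^{jn}$. For the function $u$ given by Theorem \ref{T:seq} we get $\|f\|^p_{u,p}\ge j$ for every $j$. Thus $f\notin H^p_u(D)$.
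\par Now let $k$ be arbitrary. Since the index set is directed, all members of a family $(f_u)\in X^p$ are equal to one function, and by the first statement this function lies in $(H^\infty(D))^k$. So the map sending $f\in Y^p$ to the constant family $f_u=f$ is a linear bijection onto $X^p$. The topology of $X^p$ is defined by the seminorms $(f_u)\mapsto\|f_v\|_{v,p}$, $v\in\E_1^k(D)$, and the bijection identifies them with the norms defining $Y^p$. Hence it is a homeomorphism.
\end{proof}
\par Since the exhaustion in Theorem \ref{T:seq} does not depend on $f$, we also get a description of the bounded sets of the limit.
\begin{Corollary}
A set $A\sbs Y^p$ is bounded if and only if its elements are uniformly bounded on $D$.
\end{Corollary}
\begin{proof}
We may take $k=1$. By (\ref{e:two}) a uniformly bounded set is bounded in each norm $\|\cdot\|_{u,p}$. If $A$ is not uniformly bounded, we choose $f_j\in A$ and $w_j\in D$ with $|f_j(w_j)|^p\ge j4^{jn}$. Then Theorem \ref{T:seq} gives $u\in\E_1(D)$ such that $\|f_j\|^p_{u,p}\ge j$ for all $j$.
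\end{proof}

\end{document}
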